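\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Expl}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Lefschetz Collections on Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

We show in this paper that a complete exceptional collection on a toric
variety can be adapted to an arbitrary polarization, and we describe its
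shape by adjunction theory.

Let $X$ be a projective toric variety of dimension $n \ge 1$ over
$\mathbb{C}$ with at most quotient singularities. Let $D_i$ ($i \in I$) be
its invariant prime divisors, with primitive vectors $v_i$ in the lattice
$N = M^*$. We fix a boundary $B = \sum \frac{r_i-1}{r_i}D_i$ with
$r_i \in \mathbb{Z}_{>0}$, and put $w_i = r_iv_i$. Let $\cX$ be the smooth
Deligne-Mumford stack of the pair $(X,B)$, with prime divisors
$\mathcal{D}_i$ above the $D_i$. We write $D(\cX) = D^b(\text{Coh}(\cX))$.

An ample invertible sheaf $L = \cO_{\cX}(\sum l_i\mathcal{D}_i)$ has a
{\em nef value} and {\em adjoint polytopes} (cf. \cite{DHNP}):
\[
\begin{split}
&\tau = \min\{s \in \mathbb{R} ; K_{\cX} + sL \text{ is nef}\}, \\
&P_t = \{y \in M_{\mathbb{R}} ; \langle y,w_i \rangle + l_i \ge t
\text{ for all } i\} \quad (t \ge 0).
\end{split}
\]
For a vertex $y$ of $P_t$, let $Q_y$ be the convex hull of $0$ and those
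$w_i$ for which equality holds at $y$. We put
\[
e(t) = \sum_{y \text{ vertex of } P_t} n!\,\text{vol}(Q_y).
\]
Our main results are the following two theorems.

\begin{Thm}\label{main}
Let $L$ be an ample invertible sheaf on $\cX$.

(1) $D(\cX)$ has a complete exceptional collection which is a Lefschetz
collection with respect to $L$. It begins with $\cO_{\cX}$ and is permuted
by the torsion subgroup of $\text{\rm Pic}(\cX)$. It has
$\lceil \tau \rceil$ blocks, and for every $q \ge 1$ the number of objects
in the first $q$ blocks is
\[
q\int_0^{1/q} e(t)\,dt.
\]

(2) If $X$ is smooth and $B = 0$, then no Lefschetz decomposition of $D(X)$
with respect to $L$ has more than $\lceil \tau \rceil$ blocks.

(3) Let $m \ge 2$ be an integer such that $K_{\cX}+mL$ is nef. Then $D(\cX)$
has a rectangular Lefschetz decomposition with respect to $L$ with $m$ blocks
if and only if $K_{\cX}+mL$ is not big. In this case the collection in (1)
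is rectangular with $m$ blocks.
\end{Thm}

\begin{Thm}\label{root}
Let $L$ be an invertible sheaf on $\cX$, not necessarily nef, such that
$L^m \cong \omega_{\cX}^{-1}$ for some $m \ge 1$. Then there is an
exceptional collection $\cE$ beginning with $\cO_{\cX}$ such that
$(\cE, \cE \otimes L, \dots, \cE \otimes L^{m-1})$ is a complete exceptional
collection.
\end{Thm}

We recall the terminology. A sequence $(E_1,\dots,E_h)$ is an
{\em exceptional collection} if $\Hom^*(E_i,E_i) = \mathbb{C}$ for all $i$ and
$\Hom^*(E_i,E_j) = 0$ for $i > j$. It is {\em complete} if it generates the
triangulated category. A {\em Lefschetz decomposition} with respect to $L$
with $m$ {\em blocks} is a semiorthogonal decomposition
\[
D(\cX) = \langle \cA_0, \cA_1 \otimes L, \dots, \cA_{m-1} \otimes L^{m-1}
\rangle, \quad \cA_0 \supset \cA_1 \supset \dots \supset \cA_{m-1} \ne 0,
\]
and it is {\em rectangular} if all the $\cA_q$ coincide (\cite{HPD}).
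A {\em Lefschetz collection} is an exceptional collection
$(\cE_0, \cE_1 \otimes L, \dots, \cE_{m-1} \otimes L^{m-1})$ in which each
$\cE_{q+1}$ is a subsequence of $\cE_q$. Any exceptional collection is a
Lefschetz collection with one block, so the problem is to make the blocks
numerous and small.

Kawamata proved that $D(\cX)$ has a complete exceptional collection
(\cite{toric}, see also \cite{toric2}), and Ballard, Favero and Katzarkov
gave a second proof by variation of quotients (\cite{BFK}). Wuebben
constructed collections on smooth toric Fano varieties which are permuted by
the automorphisms of the fan (\cite{Wuebben}). Lefschetz collections are the
input for homological projective duality and for Kuznetsov's construction of
fractional Calabi-Yau categories (\cite{HPD}, \cite{CY}). They have been
studied mostly on homogeneous varieties (\cite{Beilinson}, \cite{Fonarev},
\cite{KS}).

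The result closest to ours is due to Ballard, Deliu, Favero, Isik and
Katzarkov (\cite{BDFIK}). They attach a Lefschetz decomposition to a single
elementary wall crossing. Its first block contains the whole derived
category of the smaller quotient. We distribute that category over the
blocks as well, through all the steps of a minimal model program. As far as
we know, Theorem~\ref{root} is new already for smooth toric Fano varieties.

We should say what is not proved here. Our exceptional objects are
complexes, as in \cite{BFK}. We do not assert that they are sheaves, as in
the formulation of \cite{toric}, since the functors attached to birational
maps do not preserve sheaves in general. We do not prove Orlov's conjecture
that a strong complete exceptional collection exists (see \cite{Efimov}).
For smooth $X$ with $B = 0$, the number of blocks is optimal, and hence so is
the size of the first block in the rectangular case of Theorem~\ref{main}~(3).
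We do not know whether the first block is the smallest possible in general.

The proof uses the minimal model program with scaling of $L$, which is
described in \S 2. Each step embeds a smaller derived category into a larger
one. This embedding does not commute with $\otimes L$, so it destroys a
Lefschetz structure. However it belongs to a sequence of embeddings which is
shifted by $\otimes L$. We show in \S 3 that different parts of an
exceptional collection may be transported by different members of this
sequence. There are enough members because the scaling constants of the
program are monotone, and the collection is constructed in this way in \S 4.
Roots of the anticanonical sheaf are treated in \S 5, with applications to
hypersurfaces and singularities. The upper bounds are proved in \S 6.


\section{Toric minimal model program with scaling}

We use the description of toric stacks as quotients, because it covers the
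centers of the contractions as well.

Let $\Lambda$ be a finitely generated abelian group of rank $\rho$. Let
$\beta_i \in \Lambda$ ($i \in I$) be finitely many elements whose images span
$\Lambda_{\mathbb{R}}$ and lie in an open half space; $I$ is empty if
$\rho = 0$. The group $G = \Hom(\Lambda,\mathbb{C}^*)$ acts on
$\mathbb{C}^I$ in such a way that the coordinate $x_i$ has degree $\beta_i$.
For an invariant open subset $U$ and $\chi \in \Lambda$, we denote by
$\cO(\chi)$ the invertible sheaf on $[U/G]$ whose sections are the functions
of degree $\chi$. These sheaves generate $D([U/G])$ as a triangulated
category, because a coherent sheaf extends to a finitely generated graded
module over the polynomial ring, which has a finite graded free resolution.

For $J \subset I$, let $C_J \subset \Lambda_{\mathbb{R}}$ be the cone spanned
by the $\beta_j$ for $j \in J$. For $\theta \in \Lambda_{\mathbb{R}}$ we put
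\[
U_{\theta} = \{x \in \mathbb{C}^I ; \theta \in C_{\{i ; x_i \ne 0\}}\},
\quad \cX_{\theta} = [U_{\theta}/G].
\]
We call $\theta$ {\em general} if it lies in no $C_J$ of dimension less than
$\rho$. The set $U_{\theta}$ is locally constant for general $\theta$.
For such $\theta$ we put
\[
f(\theta) = \sum_J \Big[\Lambda : \sum_{j \in J} \mathbb{Z}\beta_j\Big],
\]
where $J$ runs over the subsets such that $(\beta_j)_{j \in J}$ is a basis of
$\Lambda_{\mathbb{R}}$ and $\theta \in C_J$. We also put
$\kappa = \sum_i \beta_i$.

The stack of a pair $(X,B)$ is obtained by taking for $\Lambda$ the cokernel
of $M \to \mathbb{Z}^I$, $y \mapsto (\langle y,w_i \rangle)$, and for the
$\beta_i$ the images of the standard basis. Then
$\Lambda = \text{Pic}(\cX)$, $\kappa = -K_{\cX}$, and $C_I$ is the effective
cone. The ample cone is a connected component of the set of general points,
and $\cX = \cX_{\theta}$ for ample $\theta$ (\cite{BCS},
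\cite{CLS}~Chapters 14 and 15).

Let $\rho \ge 1$. By a {\em hyperplane} we mean a hyperplane of
$\Lambda_{\mathbb{R}}$ spanned by some of the $\beta_i$. Suppose that
$\theta$ lies on exactly one hyperplane $H$. Let
$\lambda: \Lambda \to \mathbb{Z}$ be a surjection whose kernel $\Lambda_0$
spans $H$. We divide $I$ into $I_+$, $I_0$ and $I_-$ by the sign of
$\lambda(\beta_i)$, and put
\begin{equation}\label{abc}
a = \sum_{i \in I_+} \lambda(\beta_i), \quad
b = - \sum_{i \in I_-} \lambda(\beta_i), \quad
c = a - b = \lambda(\kappa).
\end{equation}
Let $\theta_{\pm}$ be points near $\theta$ with
$\pm\lambda(\theta_{\pm}) > 0$. We write $W = U_{\theta}$,
$U_{\pm} = U_{\theta_{\pm}}$ and $\cX_{\pm} = \cX_{\theta_{\pm}}$.
The data $(\Lambda_0, (\beta_i)_{i \in I_0}, \theta)$ have rank $\rho - 1$.
They define an open subset $U_0 \subset \mathbb{C}^{I_0}$ and a quotient
stack $\cF$, which we call the {\em center}.

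\begin{Lem}\label{wall}
(1) $\theta$ is general for the data of the center. Let $f_0$ be the
corresponding value of $f$.

(2) $U_{\pm} = W \setminus \{x_i = 0 \text{ for all } i \in I_{\pm}\}$, and
$W \setminus U_{\pm} = U_0 \times \mathbb{C}^{I_{\mp}}$.

(3) $f(\theta_+) - f(\theta_-) = cf_0$.
\end{Lem}

\begin{proof}
(1) A subspace of codimension at least $2$ which is spanned by some of the
$\beta_i$ lies in two different hyperplanes, so it does not contain $\theta$.

(2) We claim that $\theta_{\pm} \in C_J$ if and only if $\theta \in C_J$ and
$J \cap I_{\pm} \ne \emptyset$. This is clear if $\theta$ is outside of $C_J$
or is an interior point. In the remaining case the smallest face of $C_J$
containing $\theta$ spans $H$. Then $C_J$ coincides near $\theta$ with $H$ or
with one of the two closed half spaces, and the claim follows. This proves
the first equality. If $J \cap I_{\pm} = \emptyset$, then
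$C_J \cap H = C_{J \cap I_0}$, which proves the second.

(3) The bases $J$ such that $C_J$ contains $\theta_{\pm}$ but not
$\theta_{\mp}$ are the sets $J_0 \cup \{i\}$, where $i \in I_{\pm}$ and $J_0$
appears in the sum $f_0$. The index for $J$ is
$\vert \lambda(\beta_i) \vert$ times the index for $J_0$.
\end{proof}

Now let $\theta \in C_I$ lie outside all the hyperplanes $H$, and outside all
the subspaces $(H \cap H') + \mathbb{R}\kappa$ for $H \ne H'$. Such points
are dense in $C_I$. The points $\theta - u\kappa$ for $u \ge 0$ are general
except for finitely many values $0 < u_1 < \dots < u_p$, and each exceptional
point lies on exactly one hyperplane. The complementary intervals give a
sequence of stacks
\[
\cX_{\theta} = \cX_0, \ \cX_1, \ \dots, \ \cX_{p-1} \ne \emptyset, \
\cX_p = \emptyset,
\]
which we call a {\em program}. We attach the index $j$ to the data of the
step from $\cX_+ = \cX_{j-1}$ to $\cX_- = \cX_j$. Thus
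$c_j = \lambda_j(\kappa) > 0$. The center $\cF_j$ is not empty, and we denote
its number $f_0$ by $f_j$. We have $b_j > 0$ for $j < p$ and $b_p = 0$. For
a pair $(X,B)$, the steps $j < p$ are divisorial contractions or log flips,
and the last step is a Mori fiber space.

\begin{Lem}\label{scaling}
Let $\cX$ be the stack of $(X,B)$, and $\ell \in \Lambda$ the class of an
ample invertible sheaf $L$. Then there is a program for $\cX$ such that the
numbers $t_j = \lambda_j(\ell)/c_j$ have the following properties.

(1) $1/\tau = t_1 \le t_2 \le \dots \le t_p
= \max\{t ; \ell - t\kappa \in C_I\}$.

(2) $e(t) = \sum_{t_j > t} c_jf_j$ for all but finitely many $t > 0$.
\end{Lem}

\begin{proof}
(1) We take a sequence of starting points $\theta^{\nu}$ as above which
converges to $\ell$. There are only finitely many possibilities for the
$\lambda_j$ and for the open subsets which appear in a program. We may
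therefore assume that they do not depend on $\nu$. Then
$u_j^{\nu} = \lambda_j(\theta^{\nu})/c_j$ converges to $t_j$, so the $t_j$
are non-decreasing. The time at which $\theta - u\kappa$ leaves a polyhedral
subcone of $C_I$ is a continuous function of an interior point $\theta$ of
that cone. It is $u_1^{\nu}$ for the nef cone and $u_p^{\nu}$ for $C_I$.
This gives the values of $t_1$ and $t_p$.

(2) Both sides vanish for $t > t_p$. Let $t < t_p$, so that $P_t$ has
interior points. For $\sigma \subset I$ such that $(w_i)_{i \in \sigma}$ is
a basis of $N_{\mathbb{R}}$, let $y_{\sigma}(t)$ be the solution of the
equations $\langle y,w_i \rangle + l_i = t$ for $i \in \sigma$. Each function
$\langle y_{\sigma}(t),w_i \rangle + l_i - t$ for $i \in I$ is affine in $t$.
We exclude the $t_j$, and the zeros of those of these functions which do not
vanish identically.

If $y = y_{\sigma}(t)$ is a vertex of $P_t$, then all the $w_i$ for which
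equality holds at $y$ satisfy $\langle y'_{\sigma},w_i \rangle = 1$, where
$y'_{\sigma}$ is the derivative. Hence $Q_y$ is the part of the normal cone
at $y$ defined by $\langle y'_{\sigma}, \cdot \rangle \le 1$.

We represent $\theta^{\nu}$ by real coefficients $l_i^{\nu}$ which converge
to the $l_i$. For large $\nu$, the point $\theta^{\nu} - t\kappa$ is general,
so exactly $n$ equalities hold at each vertex of the corresponding polytope
$P_t^{\nu}$. The normal cones at the vertices near $y$ subdivide the normal
cone at $y$, and they are spanned by vectors $w_i$ for which equality holds
at $y$. Therefore $e(t)$ is the sum of the numbers
\[
\vert \det (w_i)_{i \in \sigma} \vert
= \# \text{Coker}(M \to \mathbb{Z}^{\sigma})
= \Big[\Lambda : \sum_{j \notin \sigma} \mathbb{Z}\beta_j\Big]
\]
over the sets $\sigma$ which define vertices of $P_t^{\nu}$. These are the
bases $\sigma$ such that
$\theta^{\nu} - t\kappa \in C_{I \setminus \sigma}$. Thus
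$e(t) = f(\theta^{\nu} - t\kappa)$, and we conclude by Lemma~\ref{wall}~(3).
\end{proof}


\section{Extremal contraction}

We consider one step of a program, with the notation of (\ref{abc}) and
Lemma~\ref{wall}. Mori fiber spaces, divisorial contractions and log flips
are treated together. We put
$S = W \setminus U_- = U_0 \times \mathbb{C}^{I_+}$, with the closed
immersion $\iota: [S/G] \to [W/G]$ and the projection $\pi: [S/G] \to \cF$.

We define two kinds of triangulated subcategories of $D([W/G])$. Let
$\cG[k,k')$ be generated by the $\cO(\chi)$ with
$k \le \lambda(\chi) < k'$, and let $\cZ_k$ be generated by the
$\cO_S(\chi)$ with $\lambda(\chi) = k$. The next lemma is the toric case of
the theory of windows (\cite{BFK}, \cite{HL}, \cite{HLS}), and its arguments
go back to \cite{toric}. We include the short proof.

\begin{Lem}\label{window}
(1) The restriction functors $\cG[k,k+a) \to D(\cX_+)$ and
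$\cG[k,k+b) \to D(\cX_-)$ are equivalences.

Let $\tilde{\Phi}_k$ denote a quasi-inverse of the second one.

(2) $\cZ_k \subset \cG[k,k+b+1)$, and
\[
\begin{split}
&\Hom^*(\cO(\chi),\cZ_k) = 0 \text{ if } \lambda(\chi) > k, \\
&\Hom^*(\cZ_k,\cO(\chi)) = 0 \text{ if } \lambda(\chi) < k+b.
\end{split}
\]

(3) If $\lambda(\chi) = k$, then
$\tilde{\Psi}_{\chi}(F) = \iota_*\pi^*F \otimes \cO(\chi)$ defines an
equivalence $D(\cF) \to \cZ_k$.

(4) For each $E \in D(\cX_-)$, there is a morphism
$\tilde{\Phi}_{k+1}E \to \tilde{\Phi}_kE$ whose cone belongs to $\cZ_k$.
\end{Lem}

\begin{proof}
(1) The closed subset $W \setminus U_+$ is contained in the open subset
$U_0 \times \mathbb{C}^{I_+} \times \mathbb{C}^{I_-}$ of $W$. Hence the
cohomology of $\cO_W$ with supports in it is, up to a shift,
\[
H^*(U_0,\cO) \otimes \mathbb{C}[x_i ; i \in I_-] \otimes
\Big(\prod_{i \in I_+} x_i^{-1}\Big) \mathbb{C}[x_i^{-1} ; i \in I_+].
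\]
All the degrees which occur here satisfy $\lambda \le -a$. Therefore
$\Hom^*(\cO(\chi),\cO(\chi'))$ is unchanged by restriction to $\cX_+$ if
$\lambda(\chi' - \chi) > -a$, and the first functor is fully faithful.

The Koszul complex of the $x_i$ for $i \in I_+$ is exact on $U_+$. The values
of $\lambda$ on its two end terms differ by $a$, and the values on the other
terms lie strictly between them. Using its twists, we see by ascending and
descending induction that the essential image contains every $\cO(\chi)$.

The proof for the second functor is the same, with the signs reversed. If
$b = 0$, then both categories are zero.

(2) The Koszul complex of the $x_i$ for $i \in I_-$ resolves $\cO_S(\chi')$
by the sheaves
\begin{equation}\label{koszul}
\cO\Big(\chi' - \sum_{j \in J} \beta_j\Big), \quad J \subset I_-.
\end{equation}
If $\lambda(\chi') = k$, then $\lambda$ takes the value $k$ for
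$J = \emptyset$, the value $k+b$ for $J = I_-$, and values strictly between
these otherwise. This gives the inclusion. We have
\[
\begin{split}
&\Hom^*(\cO(\chi),\cO_S(\chi')) = H^*(S,\cO)_{\chi' - \chi}, \\
&\Hom^*(\cO_S(\chi'),\cO(\chi))
= H^{* - \# I_-}(S,\cO)_{\chi - \chi' + \sum_{j \in I_-} \beta_j}.
\end{split}
\]
All the degrees in
$H^*(S,\cO) = H^*(U_0,\cO) \otimes \mathbb{C}[x_i ; i \in I_+]$ satisfy
$\lambda \ge 0$, and the vanishing follows.

(3) Let $\eta,\eta' \in \Lambda_0$. By (\ref{koszul}) and (2), we have
\[
\begin{split}
\Hom^*(\cO_S(\chi+\eta),\cO_S(\chi+\eta'))
&\cong \Hom^*(\cO(\chi+\eta),\cO_S(\chi+\eta')) \\
&= H^*(U_0,\cO)_{\eta' - \eta} = \Hom^*_{\cF}(\cO(\eta),\cO(\eta')).
\end{split}
\]
This isomorphism is inverse to the map induced by $\tilde{\Psi}_{\chi}$.
The objects in question generate the two categories.

(4) By (\ref{koszul}), $\cG[k,k+b+1)$ is generated by $\cZ_k$ and
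$\cG[k+1,k+b+1)$, and these are semiorthogonal by (2). Hence there is a
morphism $E' \to \tilde{\Phi}_kE$ with $E' \in \cG[k+1,k+b+1)$ and with cone
in $\cZ_k$. The cone vanishes on $U_-$. Thus $E'$ restricts to $E$, and
$E' \cong \tilde{\Phi}_{k+1}E$.
\end{proof}

We denote by $\Phi_k$ and $\Psi_{\chi}$ the compositions of $\tilde{\Phi}_k$
and $\tilde{\Psi}_{\chi}$ with the restriction to $\cX_+$. They are fully
faithful for $0 \le k \le c$ and $0 \le \lambda(\chi) < c$, because the images
of $\tilde{\Phi}_k$ and $\tilde{\Psi}_{\chi}$ then lie in $\cG[0,a)$.
For $\ell \in \Lambda$, the definitions give
\begin{equation}\label{shift}
\Phi_k(E) \otimes \cO(\ell) \cong \Phi_{k+\lambda(\ell)}(E \otimes \cO(\ell)),
\quad
\Psi_{\chi}(F) \otimes \cO(\ell) \cong \Psi_{\chi+\ell}(F).
\end{equation}

The following theorem allows us to use all the functors $\Phi_k$ at once.

\begin{Thm}\label{slide}
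Let $D(\cX_-) = \langle \cC_0,\dots,\cC_c \rangle$ be a semiorthogonal
decomposition, in which some of the $\cC_k$ may be zero. Let
$\chi_k \in \Lambda$ satisfy $\lambda(\chi_k) = k$. Then there is a
semiorthogonal decomposition
\[
D(\cX_+) = \langle \Phi_0\cC_0, \ \Psi_{\chi_0}D(\cF), \ \Phi_1\cC_1, \
\Psi_{\chi_1}D(\cF), \ \dots, \ \Psi_{\chi_{c-1}}D(\cF), \ \Phi_c\cC_c \rangle.
\]
\end{Thm}

\begin{proof}
We work in $\cG[0,a) \cong D(\cX_+)$. By Lemma~\ref{window}~(2), for any
$E \in D(\cX_-)$ we have
\[
\begin{split}
&\Hom^*(\cZ_k,\cZ_{k'}) = \Hom^*(\tilde{\Phi}_kE,\cZ_{k'}) = 0
\text{ for } k > k', \\
&\Hom^*(\cZ_k,\tilde{\Phi}_{k'}E) = 0 \text{ for } k \ge k'.
\end{split}
\]
Let $E \in \cC_k$ and $E' \in \cC_{k'}$ with $k > k'$. By
Lemma~\ref{window}~(4), there is a morphism
$\tilde{\Phi}_kE' \to \tilde{\Phi}_{k'}E'$ whose cone belongs to the
subcategory generated by $\cZ_{k'},\dots,\cZ_{k-1}$. Hence
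\[
\Hom^*(\tilde{\Phi}_kE,\tilde{\Phi}_{k'}E')
\cong \Hom^*(\tilde{\Phi}_kE,\tilde{\Phi}_kE') \cong \Hom^*(E,E') = 0.
\]
This proves the semiorthogonality.

Let $\mathcal{T}$ be the subcategory generated by the listed components. It
contains $\cZ_0,\dots,\cZ_{c-1}$. By Lemma~\ref{window}~(4) it contains every
$\tilde{\Phi}_0\cC_k$, hence $\cG[0,b)$. If $0 \le k < c$ and $\mathcal{T}$
contains $\cG[0,k+b)$, then (\ref{koszul}) shows that it contains
$\cG[0,k+b+1)$. Therefore $\mathcal{T} = \cG[0,a)$.
\end{proof}

The case $\cC_0 = D(\cX_-)$ gives the theorem of \cite{toric} in the form
that we need for the centers.

\begin{Cor}\label{center}
If $\theta \in C_I$ is general, then $D(\cX_{\theta})$ has a complete
exceptional collection of length $f(\theta)$, which begins with $\cO$ and is
permuted by the torsion subgroup of $\Lambda$.
\end{Cor}

\begin{proof}
We use induction on $\rho$. If $\rho = 0$, we take the characters of the
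finite group $G$. Otherwise we move $\theta$ slightly, take a program, and
apply Theorem~\ref{slide} with $\cC_0 = D(\cX_-)$ and $\chi_0 = 0$ to the
steps $j = p,\dots,1$. The length is given by Lemma~\ref{wall}~(3).

We have $\Psi_0(\cO) = \cO$ for $j = p$ since $S = W$, and
$\Phi_0(\cO) = \cO$ for $j < p$ since $b > 0$. A torsion element of $\Lambda$
belongs to $\Lambda_0$, so the twist by it commutes with all the $\Phi_k$ and
$\Psi_{\chi}$.
\end{proof}


\section{Lefschetz collection}

We fix a program for $\cX = \cX_0$ and an element $\ell \in \Lambda$. We
write $L = \cO(\ell)$ on every $\cX_j$, and put $d_j = \lambda_j(\ell)$ and
$t_j = d_j/c_j$. We assume in this section that
\begin{equation}\label{monotone}
0 < t_1 \le t_2 \le \dots \le t_p.
\end{equation}
Let $\Phi^j_k: D(\cX_j) \to D(\cX_{j-1})$ and
$\Psi^j_{\chi}: D(\cF_j) \to D(\cX_{j-1})$ be the functors of the $j$-th
step. For each $j$ we choose a collection on $\cF_j$ as in
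Corollary~\ref{center}. We also choose $\chi^j_k \in \Lambda$ for $k \ge 0$
such that
\[
\lambda_j(\chi^j_k) = k, \quad \chi^j_0 = 0, \quad
\chi^j_{k+d_j} = \chi^j_k + \ell.
\]

We consider the triples $(j,k,F)$, where $1 \le j \le p$, $0 \le k < c_j$,
and $F$ is a member of the collection on $\cF_j$. The {\em height} of such a
triple is the rational number $s = k/d_j$. We order the triples first by
increasing height, then by decreasing $j$, and then by the order of the
collection on $\cF_j$. We define
\[
E(j,k,F) = \Phi^1_{\lceil d_1s \rceil} \circ \Phi^2_{\lceil d_2s \rceil} \circ
\dots \circ \Phi^{j-1}_{\lceil d_{j-1}s \rceil} \circ \Psi^j_{\chi^j_k}(F)
\in D(\cX).
\]

\begin{Thm}\label{Lefschetz}
(1) The $E(j,k,F)$ in this order form a complete exceptional collection. It
begins with $\cO_{\cX}$ and is permuted by the torsion subgroup of $\Lambda$.

(2) If $k + d_j < c_j$, then $E(j,k,F) \otimes L \cong E(j,k+d_j,F)$.

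(3) The collection is a Lefschetz collection with respect to $L$ with
$\lceil 1/t_1 \rceil$ blocks. The number of objects in the first $q$ blocks
is $\sum_j c_jf_j\min(1,qt_j)$.

(4) If all the $t_j$ are equal to $1/m$ for an integer $m$, then the
collection is rectangular with $m$ blocks.
\end{Thm}

\begin{proof}
(1) For $i < j$, let $E_i(j,k,F) \in D(\cX_i)$ be the object obtained by
omitting $\Phi^1,\dots,\Phi^i$ from the formula. We prove by descending
induction on $i$ that the $E_i(j,k,F)$ for $j > i$ form a complete
exceptional collection on $\cX_i$. There is nothing to prove for $i = p$.

Assume the assertion for some $i \ge 1$. By (\ref{monotone}), the height of a
triple with $j > i$ satisfies
\[
0 \le s < \frac{c_j}{d_j} \le \frac{c_i}{d_i},
\quad \text{hence} \quad 0 \le \lceil d_is \rceil \le c_i.
\]
For $0 \le h \le c_i$, let $\cC_h$ be generated by the $E_i(j,k,F)$ with
$\lceil d_is \rceil = h$. The heights do not decrease along the collection,
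so $D(\cX_i) = \langle \cC_0,\dots,\cC_{c_i} \rangle$.

Theorem~\ref{slide} now gives a complete exceptional collection on
$\cX_{i-1}$ whose members are the $E_{i-1}(j,k,F)$ for $j \ge i$. For each
$h$, the members with $j > i$ and $(h-1)/d_i < s \le h/d_i$ are followed by
the members with $j = i$ and $s = h/d_i$, if there are any. This is the
prescribed order.

The first triple is $(p,0,\cO)$. The last two assertions follow as in the
proof of Corollary~\ref{center}.

(2) If $k$ is replaced by $k + d_j$, then $s$ is replaced by $s+1$, and
$\lceil d_i(s+1) \rceil = \lceil d_is \rceil + d_i$. We apply (\ref{shift})
at each step.

(3) Let $\cE_q$ be the sequence of the $E(j,k,F)$ such that $k < d_j$ and
$k + qd_j < c_j$. Then $\cE_{q+1}$ is a subsequence of $\cE_q$. By (2),
$\cE_q \otimes L^q$ is the part of the collection with heights in $[q,q+1)$.
It is not empty if and only if $q < 1/t_1$. The number of triples of height
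less than $q$ is $\sum_j f_j\min(c_j,qd_j)$.

(4) If $c_j = md_j$ for all $j$, then $\cE_0 = \dots = \cE_{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~(1)]
The program of Lemma~\ref{scaling} satisfies (\ref{monotone}) with
$1/t_1 = \tau$, and
\[
q\int_0^{1/q} e(t)\,dt = q\sum_j c_jf_j\min(1/q,t_j)
= \sum_j c_jf_j\min(1,qt_j). \qedhere
\]
\end{proof}

\begin{Expl}
Let $X$ be the blowing-up of $\mathbb{P}^5$ at a point, with exceptional
divisor $D$ and hyperplane class $H$, and let $L = \cO(3H-D)$. The program
contracts $D$ at $t_1 = 1/4$, and then $\mathbb{P}^5$ at $t_2 = 1/2$. We have
$e(t) = 10$ for $0 < t < 1/4$ and $e(t) = 6$ for $1/4 < t < 1/2$. The
collection has four blocks:
\[
\begin{array}{llll}
\cO, & \cO_D, & \cO(H-D), & \cO(2H-D), \\
\cO(3H-D), & \cO_D(1), & \cO(4H-2D), & \cO(5H-2D), \\
& \cO_D(2), \\
& \cO_D(3).
\end{array}
\]
If the whole of $D(\mathbb{P}^5)$ were embedded by one functor and put in the
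first block, the sizes would be $7,1,1,1$ instead of $4,4,1,1$.
\end{Expl}

Restriction to a divisor, as in \cite{HPD}, gives exceptional collections on
spaces which are not toric.

\begin{Cor}\label{divisor}
Let $L$ be ample, and let $\mathcal{Y}$ be the zero locus of a non-zero
section of $L^q$ for $q \ge 1$. Then $\mathcal{Y}$ has an exceptional
collection of perfect complexes of length
\[
e(0) - q\int_0^{1/q} e(t)\,dt.
\]
\end{Cor}

\begin{proof}
The whole collection has $f(\ell) = e(0)$ members, so this is the number of
members of height at least $q$. Let $E$ and $E'$ be such members, with $E'$
not later than $E$. Then $E' \otimes L^{-q}$ is a member strictly earlier
than $E$. Hence $\Hom^*(E,E' \otimes L^{-q}) = 0$, and
$\Hom^*(E,E') \cong \Hom^*(E\vert_{\mathcal{Y}},E'\vert_{\mathcal{Y}})$.
\end{proof}


\section{Roots of the anticanonical sheaf}

\begin{proof}[Proof of Theorem~\ref{root}]
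We take any program for $\cX$. Since $m\ell = \kappa$, we have $md_j = c_j$
for all $j$. Thus (\ref{monotone}) holds with $t_j = 1/m$, and
Theorem~\ref{Lefschetz}~(4) applies.
\end{proof}

We give two applications in the Fano case.

\begin{Cor}
Let $X$ be a smooth toric Fano variety of dimension $n \ge 2$ with
$\omega_X^{-1} \cong L^m$ and topological Euler number $e$. Let $Y$ be a
smooth member of $\vert L^q \vert$ for $1 \le q \le m$, and put
$g = \gcd(q,m)$. Then $D(Y)$ has an exceptional collection of length
$(m-q)e/m$ such that the Serre functor $\mathsf{S}$ of its right orthogonal
satisfies
\[
\mathsf{S}^{q/g} \cong \Big[\frac{(n+1)q - 2m}{g}\Big].
\]
\end{Cor}

\begin{proof}
By Theorem~\ref{root}, $D(X)$ has a rectangular Lefschetz decomposition with
$m$ blocks of $e/m$ objects each. For any smooth projective variety with
$\omega_X^{-1} \cong L^m$ and a rectangular decomposition with $m$ blocks,
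Kuznetsov proved that $m-q$ consecutive blocks restrict fully faithfully to a
semiorthogonal sequence on $Y$, and that the stated formula holds for its
orthogonal (\cite{CY}~\S 3).
\end{proof}

Fractional Calabi-Yau categories for toric complete intersections were also
obtained in \cite{FK} by means of Landau-Ginzburg models.

\begin{Cor}
Let $R$ be the coordinate ring of an affine Gorenstein toric variety of
dimension at least $2$ which has a torus fixed point and is smooth outside
it. Let $R$ be graded by a primitive vector in the interior of the defining
cone. Then the graded singularity category
$D^b(\text{\rm gr}\,R)/\text{\rm Perf}(\text{\rm gr}\,R)$ has a complete
exceptional collection.
\end{Cor}

\begin{proof}
Let $\cX$ be the quotient stack of the punctured spectrum by the grading
action of $\mathbb{C}^*$. It is the stack of a pair $(X,B)$ with
$X = \text{Proj}\,R$. Indeed, $N$ is the quotient of the lattice of the cone
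by the grading vector, and the $w_i$ are the images of the primitive
generators of its edges. We have $\omega_R \cong R(-m)$ with $m > 0$, and
$\omega_{\cX} \cong \cO(-m)$.

By Orlov's theorem (\cite{Orlov}~\S 2), the graded singularity category is
equivalent to the left orthogonal of $\cO,\dots,\cO(m-1)$ in $D(\cX)$. By
Theorem~\ref{root}, these sheaves occur in this order in a complete
exceptional collection. We move all the other members past them by right
mutations, and obtain a complete exceptional collection of the left
orthogonal.
\end{proof}


\section{Upper bounds}

We compare our collection with arbitrary Lefschetz decompositions, whose
blocks need not be generated by exceptional objects. The argument with
sections in (1) below is the one used for the canonical sheaf in \cite{KO}.

\begin{Thm}\label{bound}
Let $L$ be ample, and let
$\langle \cA_0, \cA_1 \otimes L, \dots, \cA_{m-1} \otimes L^{m-1} \rangle$ be
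a Lefschetz decomposition of $D(\cX)$.

(1) For $q \ge 1$, every object of $\cA_q$ is supported in the base locus of
$\vert K_{\cX} + qL \vert$.

(2) Assume that $X$ is smooth and $B = 0$. If a torus fixed point lies in the
support of an object of $\cA_q$, then it lies in the support of a member of
the block $\cE_q$ of Theorem~\ref{main}~(1).

(3) If the decomposition is rectangular and $m \ge 2$, then $K_{\cX} + mL$ is
not big.
\end{Thm}

\begin{proof}
(1) Let $E \in \cA_q \subset \cA_0$. Then $\Hom^*(E \otimes L^q,E) = 0$, and
Serre duality gives $\Hom(E,E \otimes \omega_{\cX} \otimes L^q) = 0$. A
section of $\omega_{\cX} \otimes L^q$ which does not vanish at some point of
the support of $E$ would give a non-zero element of this group.

(2) We may assume that $q \ge 1$, since $\cO_X \in \cE_0$. Let
$x \in \mathbb{C}^I$ represent the fixed point, and put
$J = \{i ; x_i \ne 0\}$. Since $X$ is smooth, $(\beta_j)_{j \in J}$ is a
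$\mathbb{Z}$-basis of $\Lambda$. If $q\ell - \kappa$ were in $C_J$, then a
monomial in the $x_j$ for $j \in J$ would be a section of $K_X + qL$ which
does not vanish at $x$. This contradicts (1). Hence $\ell - t\kappa$ leaves
$C_J$ at a time less than $1/q$.

We use the program of Lemma~\ref{scaling}. Let $j$ be the first step such
that $x \notin U_-$. By the continuity used in the proof of that lemma, $t_j$
is the above time, so $qd_j < c_j$. The functors $\Phi_k$ do not change an
object on $U_+ \cap U_-$. Therefore $E(j,0,F)$ is isomorphic to
$\iota_*\pi^*F$ near $x$. We have $x \in S$, and the objects $F$ generate
$D(\cF_j)$. Hence one of the members $E(j,0,F)$ of $\cE_q$ is not zero at $x$.

(3) We put $\cA = \cA_0$,
$\mathcal{B} = \langle \cA \otimes L, \dots, \cA \otimes L^{m-1} \rangle$ and
$L' = \omega_{\cX} \otimes L^m$. Twisting the decomposition by $L$, we obtain
\[
D(\cX) = \langle \cA,\mathcal{B} \rangle
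= \langle \mathcal{B},\cA \otimes L^m \rangle.
\]
By Serre duality, $\cA \otimes L' \subset \mathcal{B}^{\perp} = \cA$. Since
$m \ge 2$, it follows that $\Hom(E \otimes L, E \otimes (L')^h) = 0$ for all
$E \in \cA$ and $h \ge 0$.

If $L'$ is big, then a positive multiple of its class is of the form
$\sum n_i\beta_i$ with positive integers $n_i$. Thus $(L')^h \otimes L^{-1}$
has a monomial section for some $h > 0$, and this section is invertible on
the open torus. Then every object of $\cA$ vanishes on the open torus. This
is impossible, because the twists of $\cA$ generate $D(\cX)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~(2) and (3)]
(2) For $q = \lceil \tau \rceil$, the divisor $K_X + qL$ is nef. A nef
divisor on a smooth projective toric variety has no base points
(\cite{CLS}~Chapter 6). Hence Theorem~\ref{bound}~(1) excludes a non-zero
$\cA_q$.

(3) The necessity is Theorem~\ref{bound}~(3). Conversely, suppose that
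$K_{\cX} + mL$ is nef and not big. Then $\ell - t\kappa$ leaves both the nef
cone and the effective cone at $t = 1/m$. By Lemma~\ref{scaling}~(1), all the
$t_j$ are equal to $1/m$, and Theorem~\ref{Lefschetz}~(4) applies.
\end{proof}

\begin{Rem}
Theorem~\ref{main}~(2) does not extend to all stacks. Let
$\cX = \mathbb{P}(1,r)$ with $r \ge 3$ and $L = \cO(2r-1)$, so that
$\lceil \tau \rceil = 1$. Let $E$ be a sheaf of length $1$ at the stacky
point. It is exceptional, and $\Hom^*(E(k),E) = 0$ unless
$k \equiv 0,1 \pmod r$. Hence $\cA_0 = \langle E \otimes L \rangle^{\perp}$
and $\cA_1 = \langle E \rangle$ give a Lefschetz decomposition with two
blocks.
\end{Rem}


\end{document}
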